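\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Local Stability for the Ricci Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buttsworth and Hallgren showed that a closed Einstein manifold of positive Ricci curvature is locally stable under the Ricci iteration if its Lichnerowicz Laplacian satisfies two spectral conditions. We give a short proof in which each step of the iteration comes from a single elliptic equation, and no gauge condition is imposed on the metrics. The proof also requires less regularity of the initial metric.
\end{abstract}

\section{Introduction}
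Riemannian metrics $g_1,g_2,\dots$ on a manifold $M$ form a \emph{Ricci iteration} if
\begin{equation}\label{RI}
Ric(g_{i+1})=g_i \quad\text{for all } i\ge 1.
\end{equation}
Rubinstein \cite{Rubinstein} proposed this system as a discrete-time version of the Ricci flow. Its convergence has been studied for K\"ahler metrics in \cite{DR} and for homogeneous metrics in \cite{PR}. Without either kind of structure, Buttsworth and Hallgren \cite{BH} proved that a metric $g$ with $Ric(g)=g$ attracts all nearby metrics, modulo scaling and diffeomorphisms, under two conditions on the spectrum of the Lichnerowicz Laplacian $\Delta_L$.

Each step of \eqref{RI} is an instance of the prescribed Ricci curvature problem. Near suitable Einstein metrics, this problem has been solved by perturbation methods in \cite{Hamilton,DeTurck85,Delanoe,Delay}. To iterate, one must also control the diffeomorphism directions, which do not decay. This is done in \cite{BH} by keeping the metrics divergence-free. The Ricci operator is inverted on a Banach submanifold, a defining function for that submanifold is constructed, and a section is chosen for the quotient of the diffeomorphism group by the isometry group. One implicit function argument then finds the diffeomorphism needed at each step, and another puts the initial metric in gauge.

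The aim of this paper is to prove the same theorem without any of these constructions. Instead of solving for the diffeomorphism, we write it down in terms of the unknown metric. Given $g+h$, we find the next metric $g+u$ from
\begin{equation}\label{E}
Ric(g+u)=c(u)\,\varphi_u^*(g+h),\qquad
\varphi_u=\exp\Big(-\tfrac12\big(\delta G(u)+\kappa\,\delta u\big)^{\sharp}\Big),
\end{equation}
where $c(u)$ is a scaling constant and $\kappa$ is a large fixed number. Apart from the scaling term, the linearisation of \eqref{E} is
\[
\big(-\tfrac12\Delta_L+\kappa\,\delta^*\delta\big)u=h.
\]
The term $\kappa\delta^*\delta$ vanishes on divergence-free tensors and pushes the rest of the spectrum above $1$. The solution map $h\mapsto u$ therefore contracts a full neighbourhood of $0$ in the space of \emph{all} symmetric tensors.

Several ingredients are borrowed. The plan of finding a contraction modulo diffeomorphisms, and of using its gain of regularity to improve the convergence, is that of \cite{BH}. Scaling factors like $c(u)$ appear in \cite{Delanoe,BH}; see also \cite[Section 4]{Delay}. The term $\delta G(u)$ is the linearised form of DeTurck's gauge term \cite{DeTurck83}. Moving pure-gauge eigenvalues by a gauge-fixing term is a familiar device in linearised gravity (see, for example, \cite[Section 3.2]{LMS}), and a different modification of the DeTurck gauge is used for a similar purpose in \cite[Section 4.4]{HTRF}. Our contribution is equation \eqref{E} and the proof that results from it.

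Section 2 fixes notation and lists the standard analytic facts that we use. The stability theorem is stated and proved in Section 3. In Section 4, the round two-sphere is used to show that the diffeomorphisms in its statement cannot be omitted.

\section{Preliminaries and Notation}
Throughout, $(M,g)$ is a smooth closed $n$-dimensional Riemannian manifold with $Ric(g)=g$. We write $H^k$ for the Sobolev space of symmetric $(0,2)$-tensor fields, $\|\cdot\|_k$ for its norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. All Sobolev indices are integers. For a symmetric tensor $u$ and a one-form $v$, put
\[
(\delta u)_j=-\nabla^iu_{ij},\qquad \delta^*v=\tfrac12\mathcal{L}_{v^\sharp}g,\qquad
G(u)=u-\tfrac12(\mathrm{tr}^g u)g,\qquad \ell(u)=\frac{\langle u,g\rangle}{\langle g,g\rangle}.
\]
As in \cite{BH}, the sign of $\Delta_L$ is chosen so that its principal part is $\nabla^i\nabla_i$. Then $\Delta_Lg=0$, and the derivative of the Ricci operator at $g$ is
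\begin{equation}\label{LIN}
d(Ric)_g(u)=-\tfrac12\Delta_Lu-\delta^*\delta G(u)
\end{equation}
by \cite[Theorem 1.174]{Besse}. Since $Ric(g)$ is parallel, $\delta$ and $\delta^*$ intertwine the Lichnerowicz Laplacians on symmetric tensors and on one-forms \cite{Lich}. In particular, $\Delta_L$ commutes with $\delta^*\delta$.

Besides the Implicit Function Theorem and linear elliptic theory, we use three general facts.

\medskip\noindent
\textbf{(F1)} If $m>n/2$, the space $H^m(M,\R)$ is a Banach algebra, and composition on the left with a smooth function is a smooth operation on $H^m$ fields. Hence $u\mapsto Ric(g+u)$ is a smooth map from a neighbourhood of $0$ in $H^{m+2}$ to $H^m$.

\medskip\noindent
\textbf{(F2)} If $m>n/2+1$, the $C^1$ diffeomorphisms of $M$ of class $H^m$ form a group $\D^m$. It is a Hilbert manifold, with a chart at the identity that sends a small $H^m$ vector field $X$ to the map $\exp X:x\mapsto\exp_xX(x)$. For $r=0,1$, composition
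\[
H^{m+r}(M,\R)\times\D^m\to H^m(M,\R),\qquad (f,\varphi)\mapsto f\circ\varphi,
\]
is of class $C^r$. See \cite{Ebin} and \cite[Theorem 1.2]{IKT}; if $M$ is not orientable, lift to the orientation cover.

\medskip\noindent
\textbf{(F3)} Let $u\in C^{2,\alpha}$, $\alpha>0$, solve a system $\mathcal{A}(x,u,\partial u,\partial^2u)=f$ on an open subset of $\R^n$. Suppose that $\mathcal{A}$ is smooth and that its linearisation at $u$ is elliptic. If $f\in H^m_{loc}$ with $m\ge1$, then $u\in H^{m+2}_{loc}$. See \cite[Chapter 14, Section 4]{Taylor}.

\medskip
The first two facts give the usual mapping properties of the pullback.

\begin{lem}\label{PB}
Let $k>n/2+2$. The map $(\varphi,T)\mapsto\varphi^*T$ is $C^1$ from $\D^k\times H^k$ to $H^{k-1}$, and it sends $\D^{k+1}\times H^k$ into $H^k$.
\end{lem}
\begin{proof}
Embed $M$ in $\R^N$ by functions $x^1,\dots,x^N$, and let $Y_a$ be the tangential part of the $a$-th coordinate vector. Then
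\[
\varphi^*T=\sum_{a,b}\big(T(Y_a,Y_b)\circ\varphi\big)\;d(x^a\circ\varphi)\otimes d(x^b\circ\varphi).
\]
Apply (F2) with $m=k-1$ to the first factor and with $m=k$ to the other two. Each factor is then a $C^1$ function of $(\varphi,T)$ with values in $H^{k-1}$. If $\varphi\in\D^{k+1}$, each factor lies in $H^k$. Both claims now follow from (F1).
\end{proof}

\section{Existence and Stability of the Ricci Iteration}
Fix an integer $s>n/2+2$. The case $s=2n+2$ of the following result is Theorem 3.1 of \cite{BH}.

\begin{thm}\label{MAIN}
Let $(M,g)$ be a smooth closed $n$-dimensional manifold with $Ric(g)=g$. Assume that:

(a) On symmetric $(0,2)$-tensor fields, $\dim\ker\Delta_L=1$.

(b) Every non-zero eigenvalue of $\Delta_L$ on $\ker\delta$ has absolute value greater than $2$.

\noindent Then there are $\epsilon>0$ and $\theta\in(0,1)$ such that the following hold whenever $\|g_0-g\|_s<\epsilon$:

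(i) For some $c>0$, there is a Ricci iteration $\{g_i\}_{i=1}^\infty\subset H^s$ with $g_1=cg_0$.

(ii) There are diffeomorphisms $\psi_i\in\D^{s+1}$, with $\psi_1=\mathrm{id}$, such that for each $k\ge s$ one can find $I\in\mathbb{N}$ and $C>0$ with
\[
\psi_i^*g_i\in H^k,\qquad \|\psi_i^*g_i-g\|_k\le C\theta^i,\qquad \psi_I^{-1}\circ\psi_i\in\D^{k+1}\qquad\text{for all } i\ge I.
\]
Thus the Ricci iteration $\{\psi_I^*g_i\}_{i=I}^\infty$ lies in $H^k$, and converges to $g$ in $H^k$ up to $H^{k+1}$ diffeomorphisms.

(iii) If $g_0\in H^k$, we can take $I=1$ in (ii). In particular, if $g_0$ is smooth, then all $g_i$ and $\psi_i$ are smooth, and $\psi_i^*g_i\to g$ in $C^\infty$.
\end{thm}

\begin{rem}\label{READ}
In \cite{BH}, the eventual $H^k$ regularity and the convergence are established for a sequence that is a Ricci iteration up to diffeomorphisms. We have named these diffeomorphisms in the statement. By (iii), the change of coordinates $\psi_I$ is needed only when $g_0\notin H^k$, and Section \ref{EX} shows that it cannot then be avoided in general.
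\end{rem}

We assume (a) and (b) for the rest of this section. In Subsection \ref{SL}, we choose the constant $\kappa$; this is the only place where the two hypotheses are used. In Subsection \ref{SN}, we solve \eqref{E}, and in Subsection \ref{SD}, we iterate the solution map.

\subsection{The Linear Operator}\label{SL}
For $\kappa>0$, define
\[
Lu=-\tfrac12\Delta_Lu+\kappa\,\delta^*\delta u+2\ell(u)g.
\]

\begin{lem}\label{SPEC}
We can choose $\kappa$ so that $L^2$ has an orthonormal basis of smooth tensors $e_j$ satisfying $Le_j=\nu_je_j$, with $\inf_j|\nu_j|>1$. For this choice, $L:H^{m+2}\to H^m$ is an isomorphism for every $m\ge0$.
\end{lem}
\begin{proof}
The eigenspaces of $\Delta_L$ are finite-dimensional and consist of smooth tensors. The symmetric operator $\delta^*\delta$ commutes with $\Delta_L$, so it can be diagonalised on each of them. We obtain an orthonormal basis $e_0,e_1,\dots$ with
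\[
-\tfrac12\Delta_Le_j=\lambda_je_j,\qquad \delta^*\delta e_j=\mu_je_j,\qquad
\lambda_j\to+\infty,\qquad \mu_j=\langle\delta e_j,\delta e_j\rangle\ge0.
\]
By (a), we may take $e_0$ to be a multiple of $g$, and then $\lambda_j\ne0$ for $j\ge1$. The $e_j$ are eigentensors of $L$, with $\nu_0=2$ and $\nu_j=\lambda_j+\kappa\mu_j$ for $j\ge1$.

If $j\ge1$ and $\mu_j=0$, then $e_j\in\ker\delta$, so $|\nu_j|=|\lambda_j|>1$ by (b). Only finitely many $j$ have $\lambda_j\le1$, so we can choose $\kappa$ large enough that $\nu_j>1$ whenever $\mu_j>0$. Since $\nu_j\to+\infty$, it follows that $\inf_j|\nu_j|>1$.

The operator $-\frac12\Delta_L+\kappa\delta^*\delta$ is formally self-adjoint. It is elliptic, because its principal symbol is $\frac12|\xi|^2$ plus a non-negative endomorphism. It is therefore Fredholm of index zero from $H^{m+2}$ to $H^m$, and so is its rank-one perturbation $L$. Finally, $L$ is injective because $\langle Lu,e_j\rangle=\nu_j\langle u,e_j\rangle$.
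\end{proof}

\subsection{The Map which Performs One Step}\label{SN}
With $\kappa$ fixed as in Lemma \ref{SPEC}, the terms in \eqref{E} are
\[
X_u=-\tfrac12\big(\delta G(u)+\kappa\,\delta u\big)^\sharp,\qquad \varphi_u=\exp X_u,\qquad c(u)=1-2\ell(u).
\]
If $u$ is small in $H^{s+1}$, then $g+u$ is a metric, $\varphi_u\in\D^s$ and $c(u)>0$. We only consider such $u$.

\begin{lem}\label{STEP}
There are a neighbourhood $\mathcal{V}$ of $0$ in $H^s$ and a $C^1$ map $F:\mathcal{V}\to H^{s+1}$ such that $u=F(h)$ solves \eqref{E}, $F(0)=0$ and $dF_0=L^{-1}$. For each $k\ge s$, there is a constant $C_k$ such that
\begin{equation}\label{GAIN}
\|F(h)\|_{k+1}\le C_k\|h\|_k\quad\text{for all $h$ sufficiently small in $H^k$.}
\end{equation}
\end{lem}
\begin{proof}
Let $k\ge s$. The map $u\mapsto X_u$ is bounded and linear from $H^{k+1}$ to $H^k$ vector fields. By (F1), (F2) and Lemma \ref{PB},
\[
\Phi(u,h)=Ric(g+u)-c(u)\,\varphi_u^*(g+h)
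\]
is a $C^1$ map from a neighbourhood of $(0,0)$ in $H^{k+1}\times H^k$ to $H^{k-1}$, and $\Phi(0,0)=0$. The derivative of $u\mapsto\varphi_u^*g$ at $0$ is $\mathcal{L}_{X_u}g=-\delta^*\delta G(u)-\kappa\delta^*\delta u$. Together with \eqref{LIN}, this gives
\begin{equation}\label{CANCEL}
\frac{d}{dt}\Big|_{t=0}\big(Ric(g+tu)-\varphi_{tu}^*g\big)=-\tfrac12\Delta_Lu+\kappa\,\delta^*\delta u.
\end{equation}
Hence $d\Phi_{(0,0)}(u,h)=Lu-h$.

Since $L:H^{k+1}\to H^{k-1}$ is an isomorphism, the Implicit Function Theorem solves $\Phi(u,h)=0$ uniquely near $(0,0)$ as $u=F_k(h)$. Here $F_k$ is a $C^1$ map from a neighbourhood of $0$ in $H^k$ to $H^{k+1}$, with $F_k(0)=0$ and $d(F_k)_0=L^{-1}$. Put $F=F_s$. If $h$ is small enough in $H^k$, then $(F_k(h),h)$ lies in the neighbourhood where uniqueness holds for the index $s$, so $F_k(h)=F(h)$. This proves \eqref{GAIN}.
\end{proof}

The next lemma requires no smallness in $H^k$.

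\begin{lem}\label{REG}
After shrinking $\mathcal{V}$, the following holds for every $k\ge s$: if $h\in\mathcal{V}\cap H^k$, then $F(h)\in H^{k+2}$ and $\varphi_{F(h)}\in\D^{k+1}$.
\end{lem}
\begin{proof}
Cover $M$ by finitely many open sets $W$, each relatively compact in a coordinate chart, and identify tensors with their matrices of components. If $u$ is small in $C^2$, then $\varphi_u(\overline W)$ stays in the chart and the Jacobian matrix $J_u$ of $\varphi_u$ is invertible. On $W$, equation \eqref{E} then reads
\begin{equation}\label{LOC}
\mathcal{A}(u):=(J_u^{-1})^t\,Ric(g+u)\,J_u^{-1}=c(u)\,(g+h)\circ\varphi_u.
\end{equation}
Since $\varphi_u(x)$ is a smooth function of $x$, $u(x)$ and $\partial u(x)$, the left side is a smooth nonlinear differential operator of second order. We can write it as
\[
\mathcal{A}(u)=(J_u^{-1})^t\big(Ric(g+u)-\varphi_u^*g\big)J_u^{-1}+g\circ\varphi_u.
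\]
At $u=0$, the expression $Ric(g+u)-\varphi_u^*g$ vanishes and $J_u$ is the identity. The last term is of first order in $u$. By \eqref{CANCEL}, the linearisation of $\mathcal{A}$ at $0$ therefore has the same principal symbol as the elliptic operator $-\frac12\Delta_L+\kappa\delta^*\delta$. Ellipticity persists for $u$ small in $C^2$. As $H^{s+1}\subset C^3$, we can shrink $\mathcal{V}$, independently of $k$, so that all of this applies to $u=F(h)$ for every $h\in\mathcal{V}$.

Now let $h\in\mathcal{V}\cap H^k$, and suppose that $u=F(h)$ lies in $H^{m+1}$ with $s\le m\le k$. This is true for $m=s$. Then $\varphi_u\in\D^m$, so the right side of \eqref{LOC} is in $H^m_{loc}$ by (F2), and $u\in H^{m+2}$ by (F3). By induction, $u\in H^{k+2}$. Hence $X_u$ and $\varphi_u$ are of class $H^{k+1}$.
\end{proof}

\subsection{Dynamical Stability of the Ricci Iteration}\label{SD}
\begin{proof}[Proof of Theorem \ref{MAIN}]
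Define $\|h\|_*^2=\sum_j|\nu_j|^s\langle h,e_j\rangle^2$. If $s$ is even, then $\|h\|_*=\|L^{s/2}h\|_0$, which is equivalent to $\|h\|_s$ by Lemma \ref{SPEC}; the equivalence for odd $s$ follows by interpolation. In this norm, $dF_0=L^{-1}$ has operator norm $\sup_j|\nu_j|^{-1}<1$. So there are $\theta\in(0,1)$ and a $\|\cdot\|_*$-ball $B\subset\mathcal{V}$ centred at $0$ such that
\[
\|F(h)\|_*\le\theta\|h\|_*\qquad\text{for all } h\in B.
\]
Choose $\epsilon$ so that $\|g_0-g\|_s<\epsilon$ implies that $g_0$ is a metric and $g_0-g\in B$. Put
\[
h_1=g_0-g,\qquad h_{i+1}=F(h_i),\qquad c_i=c(h_{i+1}),\qquad \varphi_i=\varphi_{h_{i+1}}.
\]
Then $\|h_i\|_s=O(\theta^i)$, and so $c_i=1+O(\theta^i)$. If $\|h_i\|_k=O(\theta^i)$ for large $i$, then \eqref{GAIN} eventually applies and gives $\|h_{i+1}\|_{k+1}=O(\theta^i)$. By induction on $k$,
\begin{equation}\label{DECAY}
\|h_i\|_k=O(\theta^i)\quad\text{as } i\to\infty,\quad\text{for every } k\ge s.
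\end{equation}

By Lemma \ref{REG}, each $\varphi_i$ lies in $\D^{s+1}$. Define
\[
\psi_1=\mathrm{id},\qquad \psi_{i+1}=\psi_i\circ\varphi_i,\qquad g_i=c_i\,(\psi_i^{-1})^*(g+h_i).
\]
Then $g_1=c_1g_0$, and $g_i\in H^s$ by Lemma \ref{PB}. These metrics are $C^2$ and the diffeomorphisms are $C^3$, so the Ricci tensor transforms in the usual way. Its scale invariance and \eqref{E} give
\[
Ric(g_{i+1})=(\psi_{i+1}^{-1})^*Ric(g+h_{i+1})=c_i\,(\varphi_i\circ\psi_{i+1}^{-1})^*(g+h_i)=g_i.
\]
This proves (i).

Given $k\ge s$, let $I$ be any index with $h_I\in H^k$; one exists by \eqref{DECAY}. Lemma \ref{REG} shows that $h_i\in H^k$ and $\varphi_i\in\D^{k+1}$ for all $i\ge I$. For these $i$,
\[
\psi_i^*g_i=c_i(g+h_i)\in H^k,\qquad \psi_I^{-1}\circ\psi_i=\varphi_I\circ\cdots\circ\varphi_{i-1}\in\D^{k+1},
\]
and $\|\psi_i^*g_i-g\|_k\le C\theta^i$ by \eqref{DECAY}. Also, $\psi_I^*g_i=(\psi_i^{-1}\circ\psi_I)^*\psi_i^*g_i$ lies in $H^k$ by Lemma \ref{PB}. This proves (ii).

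If $g_0\in H^k$, then $h_1\in H^k$, so $I=1$ is an admissible choice. If $g_0$ is smooth, this applies to every $k$, and (iii) follows from the Sobolev embedding.
\end{proof}

\section{An Example}\label{EX}
Let $g$ be the unit round metric on $\mathbb{S}^2$, and write $\Delta=\nabla^i\nabla_i$. Then $\Delta_L=\Delta-4$ on trace-free tensors, and $\Delta_L(fg)=(\Delta f)g$. The only eigenvalues in $[-2,2]$ are therefore $0$, with eigenspace $\R g$, and $-2$, with eigentensors $fg$ for $f$ a spherical harmonic of degree one. The latter satisfy $\delta(fg)=-df\ne0$, so (a) and (b) hold. These tensors also show the role of $\kappa$: with $\kappa=0$, they would be fixed by $L^{-1}$.

On a surface, the Ricci tensor is the Gauss curvature times the metric. Every term of a Ricci iteration starting from $cg_0$ is thus pointwise conformal to $g_0$. Without diffeomorphisms, the iteration cannot converge to $g$ unless $g_0$ is conformal to $g$.

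Now take $g_0=g(e^A\cdot,\cdot)$, where $A$ is a small trace-free symmetric endomorphism field of class $H^s$ but not $H^{s+1}$. Then $g_0$ and $g$ have the same area form $d\mu_g$, so $g_0=(d\mu_g/d\mu_{g_i})\,g_i$ for every $i$. Since $g_0\notin H^{s+1}$, no $g_i$ lies in $H^{s+1}$. The gain of regularity in Theorem \ref{MAIN}(ii) can therefore hold only after a change of coordinates, as claimed in Remark \ref{READ}.

\end{document}
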